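\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\DeclareMathOperator{\disc}{disc}

\title[Hilbert irreducibility without exceptions]{Hilbert irreducibility without exceptions for polynomials with bounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

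\begin{document}

\begin{abstract}
Let $f$ be a random monic polynomial of degree $n$ whose other coefficients are independent and uniform in $[-L,L]\cap\ZZ$, where $L\geq 17$. We prove that, with probability tending to $1$ as $n\to\infty$, the polynomial $f-t$ is irreducible, with Galois group $A_n$ or $S_n$, for \emph{every} integer $t\notin f(\ZZ)$. We also determine the factorization of every remaining integral fiber. The convergence is uniform in $L$.

Earlier results on random polynomials treat one value of $t$, while the sharpest forms of Hilbert's irreducibility theorem leave a finite, undetermined set of exceptional $t$. Our theorem says that this set is almost always empty. The new ingredient is a use of the quantitative Subspace Theorem to exclude factors of small degree and arbitrary height. This part also applies to coefficients in $\{0,1\}$ or $\{\pm1\}$.
\end{abstract}

\maketitle

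\section{Introduction}

Let $f$ be a monic polynomial of degree $n$ with random coefficients in $[-L,L]\cap\ZZ$, and let $G_f$ be its Galois group. In the \emph{large box model}, $n$ is fixed and $L\to\infty$. Here van der Waerden \cite{vdW} showed that $G_f=S_n$ with probability tending to $1$, and much is now known about the rate \cite{Gallagher,Bhargava,BenPorath}.

In the \emph{restricted box model}, $L$ is fixed and $n\to\infty$, and one conditions on $f(0)\neq0$. After Konyagin \cite{Konyagin} had excluded factors of small degree, irreducibility and the inclusion $A_n\leq G_f$ were proved by Bary-Soroker and Kozma \cite{BSK} for special intervals, by Breuillard and Varj\'u \cite{BV} under the Riemann hypothesis for Dedekind zeta functions, and by Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK} for all $L\geq17$. Kogler \cite{Kogler} recently proved irreducibility for coefficients in $\{0,1\}$. Bary-Soroker and Goldgraber \cite{BSG} ruled out $G_f=A_n$ when $L$ tends to infinity arbitrarily slowly, and Blachar, Breuillard and Kozma \cite{BBK} then did so for fixed $L$ with $2L+1>e^{12}$. The Galois group of a single random polynomial is thus known for all large $L$.

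These theorems describe one fiber of the map $f$. Hilbert's irreducibility theorem, where the subject began, is about all the fibers. Put
\[
 \mathrm{Red}(f)=\{t\in\ZZ : f(X)-t \text{ is reducible over }\QQ\}.
\]
This set contains $f(\ZZ)$, and by Hilbert it has density zero. By the work of Fried \cite{Fried,DebesFried}, if $f$ is indecomposable and $n\neq5$, then $\mathrm{Red}(f)\setminus f(\ZZ)$ is finite; see \cite{Muller,KN} for generalizations. The finiteness comes from Siegel's theorem, applied to curves of degree up to $\binom{n}{\lfloor n/2\rfloor}$ over the $t$-line, and it does not say what the exceptions are.

We show that in the restricted box model there are usually no exceptions at all.

\begin{theorem}\label{thm:main}
Let $L\geq17$ be an integer and let
\[
 f=X^n+\sum_{k=0}^{n-1}\zeta_kX^k,
\]
where the $\zeta_k$ are independent and uniform in $[-L,L]\cap\ZZ$. With probability tending to $1$ as $n\to\infty$, uniformly in $L$, the following hold for all $t\in\ZZ$ simultaneously.
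\begin{enumerate}
\item If $t\notin f(\ZZ)$, then $f-t$ is irreducible and $A_n\leq G_{f-t}$.
\item If $t=f(a)$ with $a\in\ZZ$, then $f-t=(X-a)^eh$, where $h$ is irreducible and $A_{n-e}\leq G_h$. Here $e=1$ if $a\neq0$, and $e\leq\log\log n$ if $a=0$.
\end{enumerate}
In particular,
\[
 \lim_{n\to\infty}\PP\big(\mathrm{Red}(f)=f(\ZZ)\big)=1 .
\]
\end{theorem}

The single case $t=0$ is essentially the theorem of \cite{BKK}, in the same range of $L$. Theorem~\ref{thm:main} says that an adversary who sees $f$, and may replace its constant term by any integer, can do no more than create an integer root. A second coefficient cannot be handed over as well, since every monic quadratic in $\ZZ[X]$ divides $f-sX-t$ for some $s,t\in\ZZ$. We do not decide between $A_n$ and $S_n$ for all $t$ at once, and we do not treat non-integral $t$.

The parameter $t$ is unbounded, so no estimate for individual fibers can be summed over it. For divisors of large degree this is not serious, because they can be excluded modulo $210$. The difficulty lies with divisors of small degree. The method of \cite{Konyagin,BV,BKK} lists all possible such divisors, using the fact that their roots are bounded. For us the list is infinite. Already for quadratic divisors, one has to find all quadratic integral points $(\alpha,\alpha')$, with $\alpha'$ the conjugate of $\alpha$, on the curve $f(x)=f(y)$. The next theorem deals with these divisors, and we deduce Theorem~\ref{thm:main} from it in \S\ref{sec:deduction}.

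\begin{theorem}\label{thm:small}
Let $L\geq1$, and let $f=X^n+\sum_{k=0}^{n-1}\zeta_kX^k$, where the $\zeta_k$ are independent random variables in $[-L,L]\cap\ZZ$ with $\PP(\zeta_k=a)\leq 1/(L+1)$ for all $k$ and $a$. The probability that there exist $t\in\ZZ$ and a monic $g\in\ZZ[X]$, not a power of $X$, such that
\[
 g\mid f-t \qquad\text{and}\qquad 2\leq\deg g\leq n^{1/10},
\]
is $O(n^{-3/10})$, with an absolute implied constant.
\end{theorem}

The idea of the proof is to reveal the coefficients of $f$ from the top, in three rounds. When $t$ is large, the coefficients of $g$ give an integer point very close to a curve that depends only on fourteen coefficients of $f$ and on a set of roots of unity. Schmidt's Subspace Theorem then shows that $g$ satisfies one of polynomially many algebraic relations of bounded degree. It says nothing about the heights of these relations, but all we need is that they are independent of the remaining coefficients. In the second round we show that each relation is likely to leave only a short list of candidates for $g$. The third round eliminates every candidate.

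Our linear forms are chosen by their order of vanishing at infinity, as in the proof of Siegel's theorem by Corvaja and Zannier \cite{CZ}. Large divisors and Galois groups are treated in Proposition~\ref{prop:general}, which holds for general measures. That part is an adaptation of known methods, namely the four primes argument of \cite{PPR,BSK,BKK} and the argument of \L uczak and Pyber \cite{LP}. We make no use of the recently announced proofs of the conjectures of Bombieri--Lang and Vojta.

\section{Fibers for general measures}

Throughout, $n$ is larger than a suitable constant. Implied constants are absolute, except that in \S\ref{sec:general} they, and the lower bound on $n$, may depend on the constant $K$ of Proposition~\ref{prop:general}.

\subsection{Equidistribution modulo four primes}
Let $\calP=\{2,3,5,7\}$. For $F\in\ZZ[X]$ we write $F_p$ for its reduction modulo $p$. Divisors in $\FF_p[X]$ are always monic, and $|D|=p^{\deg D}$. For a tuple $\bD=(D_p)_{p\in\calP}$ put $|\bD|=\prod_p|D_p|$. Call $D\in\FF_p[X]$ \emph{admissible} if it is monic, $X\nmid D$, and $\deg D\leq n/2+n^{0.88}$. For a random monic $F\in\ZZ[X]$ of degree $n$, let
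\[
 \Delta(F)=\sum_{\bD}\Big|\PP\big(D_p\mid F_p\text{ for all }p\in\calP\big)-\frac1{|\bD|}\Big|,
\]
where $\bD$ runs over the tuples of admissible polynomials.

\begin{lemma}[\cite{BKK}]\label{lem:equi}
Let $L\geq17$. If the non-leading coefficients $\zeta_k$ of $F$ are independent, and each is uniform on $2L+1$ consecutive integers, then $\Delta(F)\ll e^{-n^{1/10}}$.
\end{lemma}

\begin{proof}
Write $e(x)=e^{2\pi ix}$. By \cite[Proposition~2.3]{BKK}, the conclusion holds whenever
\[
 \sum_{a \bmod Q}\big|\EE\, e\big(\zeta_k(a/Q+b/R)\big)\big|\leq(1-n^{-1/10})\sqrt Q
\]
for all $k$, all $b\in\ZZ$ and all factorizations $210=QR$ with $Q>1$. This inequality is verified for intervals of at least $35$ integers in the proof of \cite[Theorem~1(a)]{BKK}.

Since that verification is partly numerical, we add a direct proof of the lemma for $L\geq2000$. For $x\in\ZZ/210\ZZ$ let $\phi(x)=|\EE\,e(\zeta_kx/210)|$, which does not depend on $k$. Then $\phi(0)=1$ and
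\[
 \sum_{x\neq0}\phi(x)\leq\frac{210}{2L+1}\sum_{x=1}^{105}\frac1x<0.3 .
\]
Detecting divisibility by additive characters, and reducing fractions, gives
\[
 \Delta(F)\leq n^4\sum_{\bH\neq(1,1,1,1)}\frac1{|\bH|}\sum_{\bG}\prod_{k=0}^{n-1}\phi(x_k).
\]
Here each $H_p$ is admissible, $G_p$ runs over the reduced residues modulo $H_p$, and $x_k/210\equiv\sum_px_{k,p}/p \pmod 1$, where $G_p/H_p=\sum_{k\geq0}x_{k,p}X^{-k-1}$.

Fix the degrees $\ell_p=\deg H_p$, and put $\ell=\max_p\ell_p\geq1$ and $w=\min(2\ell,n)$. The fraction $G_p/H_p$ is determined by its first $2\ell_p$ digits, and $2\ell_p-w\leq\ell_p/10$. So the pairs $(\bG,\bH)$ with given $x_0,\ldots,x_{w-1}$ have total weight $\sum 1/|\bH|\leq2^{-0.9\ell}$. As $X\nmid H_p$, no $\ell$ consecutive $x_k$ all vanish. Hence these degrees contribute at most
\[
 n^4\,2^{-0.9\ell}\,1.3^{2\ell}\,0.3^{\lfloor(n-w)/\ell\rfloor}\ll n^4\,0.91^{\ell}\,0.3^{n/\ell}\leq n^4\,0.91^{\sqrt n}.
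\]
There are at most $n^4$ choices of the degrees.
\end{proof}

\subsection{Main technical result}
The point of the following proposition is that its conclusions depend only on $F$ modulo $210$.

\begin{proposition}\label{prop:general}
Let $K>0$, and let $F=X^n+\sum_{k=0}^{n-1}\zeta_kX^k$ have independent integer coefficients. Assume that
\begin{enumerate}
\item[(i)] $\PP(\zeta_k\equiv a \bmod p)\leq3/5$ for all $k$, $a$ and $p\in\calP$, and
\item[(ii)] $\Delta(F)\leq Ke^{-n^{1/10}}$.
\end{enumerate}
Then, with probability $1-O_K\big((\log\log n)^2/\log n\big)$, both of the following hold.
\begin{enumerate}
\item[(a)] There is no $m\in[n^{1/10},n/2]$ such that $F_p$ has a divisor of degree $m$ for every $p\in\calP$.
\item[(b)] If $h\in\ZZ[X]$ is any monic irreducible polynomial of degree $N\geq n-\log\log n$ with $h_2\mid F_2$, then $A_N\leq G_h$.
\end{enumerate}
\end{proposition}

We prove it in \S\ref{sec:general}. The other main ingredient of the paper is Schmidt's quantitative Subspace Theorem \cite{Schmidt}; see also the introduction of \cite{Evertse}. We write $\|x\|_2$ for the Euclidean norm. The height of a linear form is the absolute multiplicative height of its coefficient vector, with Euclidean norms at the infinite places.

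\begin{theorem}[Schmidt]\label{thm:schmidt}
Let $0<\delta<1$, and let $\ell_1,\ldots,\ell_N$ be linearly independent linear forms in $N$ variables, of height at most $H$, with coefficients in a number field of degree $d$. The solutions $x\in\ZZ^N$ of
\[
 0<|\ell_1(x)\cdots\ell_N(x)|<|\det(\ell_1,\ldots,\ell_N)|\,\|x\|_2^{-\delta},\qquad \|x\|_2>\max\big((N!)^{8/\delta},H\big),
\]
lie in at most $(2d)^{2^{26N}\delta^{-2}}$ proper linear subspaces of $\QQ^N$.
\end{theorem}

It is essential for us that the number of subspaces is polynomial in $d$.

\section{Large divisors and Galois groups}\label{sec:general}

In this section $F$ is as in Proposition~\ref{prop:general}.

\subsection{Auxiliary results}
Let $\calI_p$ be the set of monic irreducible polynomials in $\FF_p[X]$ other than $X$. By the prime polynomial theorem,
\begin{equation}\label{eq:ppt}
 \frac{1-O(p^{-d/2})}{d}\leq\sum_{I\in\calI_p,\ \deg I=d}\frac1{|I|}\leq\frac1d .
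\end{equation}
A \emph{divisor sum} is a function $\Lambda(G)=\sum_{D\mid G}\lambda(D)$ on $\FF_p[X]$, where $\lambda$ is supported on admissible polynomials and $|\lambda|\leq\exp(\log^3n)$. Its \emph{mean} is $\mathfrak m(\Lambda)=\sum_D\lambda(D)/|D|$. By (ii), any divisor sums $\Lambda_p$, $p\in\calP$, satisfy
\begin{equation}\label{eq:transfer}
 \EE\prod_{p\in\calP}\Lambda_p(F_p)=\prod_{p\in\calP}\mathfrak m(\Lambda_p)+O(e^{-n^{1/11}}).
\end{equation}

Let $\calJ\subseteq\calI_p$ be a nonempty set of polynomials of degree at most $n/4$. Let $\omega_\calJ(G)$ be the number of $I\in\calJ$ dividing $G$, and put $s_\calJ=\sum_{I\in\calJ}1/|I|$. Then $(\omega_\calJ-s_\calJ)^2$ is a divisor sum of mean at most $s_\calJ$. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
 \PP\big(|\omega_\calJ(F_p)-s_\calJ|\geq s_\calJ/200\big)\ll1/s_\calJ .
\end{equation}
We write $\omega_z$ for $\omega_\calJ$ when $\calJ=\{I\in\calI_p:\deg I\leq z\}$; in this case $s_\calJ=\log z+O(1)$. Let $\calT_p$ be the event that $X$ divides $F_p$ to order at most $\log n$, and that
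\[
 \omega_z(F_p)\leq1.01\log z\qquad\text{for all } z\in\mathcal Z:=\{n^{i/1000}:1\leq i\leq870\}.
\]
By (i) and \eqref{eq:cheb}, $\PP(\calT_p)=1-O(1/\log n)$.

\subsection{Divisors of a given degree}

\begin{lemma}\label{lem:divisor}
Let $\emptyset\neq\calP'\subseteq\calP$ and $n^{1/10}\leq m\leq n/2$. The probability that, for every $p\in\calP'$, the event $\calT_p$ holds and $F_p$ has a divisor of degree $m$, is $O(m^{-0.255\,\#\calP'})$.
\end{lemma}

\begin{proof}
Choose $z\in\mathcal Z$ with $m^{0.86}\leq z\leq m^{0.87}$, and let $b=2\lceil5\log n\rceil$. For $p\in\calP'$ define
\[
 \Lambda_p(G)=2^{1.01\log z}\sum_{D\mid G}2^{-\omega_z(D)}\sum_{E\mid G}(-1/2)^{\omega_z(E)}.
\]
Here $X\nmid D$ and $m-\log n\leq\deg D\leq m$, while $E$ runs over the products of at most $b$ distinct $I\in\calI_p$ with $\deg I\leq z$ and $I\nmid D$. Each product $DE$ is admissible and arises in at most $(n+1)^b$ ways. So $\Lambda_p$ is a divisor sum.

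Since $b$ is even, Bonferroni's inequality shows that the inner sum is at least $2^{\omega_z(D)-\omega_z(G)}$. Hence $\Lambda_p\geq0$, and $\Lambda_p(F_p)\geq1$ whenever $\calT_p$ holds and $F_p$ has a divisor of degree $m$. By \eqref{eq:transfer}, it suffices to prove that $|\mathfrak m(\Lambda_p)|\ll m^{-0.255}$.

For each $D$, dropping the restriction on the number of factors of $E$ changes $\sum_E(-1/2)^{\omega_z(E)}/|E|$ by at most $\sum_{j>b}(\log n)^j/j!\ll n^{-2}$. The completed sum is
\[
 \prod_{\deg I\leq z,\ I\nmid D}\Big(1-\frac1{2|I|}\Big)\ll z^{-1/2}\prod_{\deg I\leq z,\ I\mid D}\Big(1-\frac1{2|I|}\Big)^{-1}.
\]
Therefore
\[
 |\mathfrak m(\Lambda_p)|\ll z^{1.01\log2}\Big(z^{-1/2}\sum_D\frac{w(D)}{|D|}+\frac1n\Big),\qquad w(D)=\prod_{\deg I\leq z,\ I\mid D}\frac1{2-1/|I|}.
\]
We have $w(D)\leq w(D')$ when $D'\mid D$. Also $\deg D=\sum_{I^k\mid D}\deg I$ and $\sum_{\deg I^k=j}\deg I\leq p^j$. For $d\geq z$ these facts and \eqref{eq:ppt} give
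\[
 \sum_{\deg D=d}\frac{w(D)}{|D|}\leq\frac1d\sum_{\deg D'<d}\frac{w(D')}{|D'|}\leq\frac1d\prod_{\deg I\leq d}\Big(1+\frac{w(I)}{|I|-1}\Big)\ll z^{-1/2},
\]
where all the polynomials are prime to $X$. Thus $|\mathfrak m(\Lambda_p)|\ll z^{1.01\log2-1}\log n$. This is $O(m^{-0.255})$, because $0.86\,(1-1.01\log2)>0.257$.
\end{proof}

\subsection{Isolated factors}
Call an irreducible factor $I$ of $F_2$ \emph{isolated} if $\gcd(\deg I,\deg I')\leq n^{1/100}$ for every irreducible factor $I'\neq I$ of $F_2$.

\begin{lemma}\label{lem:isolated}
Let $\calD$ be a nonempty set of integers in $[n^{1/10},n/4]$, and let $s=\sum_{d\in\calD}1/d$. With probability $1-O(1/s)$, the polynomial $F_2$ has an isolated factor whose degree lies in $\calD$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large; note that $s\leq\log n$. By \eqref{eq:ppt} and \eqref{eq:cheb}, we may assume that $F_2$ has more than $300$ irreducible factors with degree in $\calD$. By \eqref{eq:transfer}, the probability that two distinct irreducible factors of degree at most $n/4$ have degrees with a common divisor exceeding $\log^3n$ is
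\[
 \ll\sum_{c>\log^3n}\Big(\frac{\log n}c\Big)^2\ll\frac1{\log n}.
\]
So we may assume that there is no such pair.

At most three irreducible factors have degree above $n/4$. Let $d'$ be one of these degrees. Suppose that $101$ factors, of degrees $d_i\leq n/4$, satisfy $e_i:=\gcd(d_i,d')>n^{1/100}$. Then
\[
 n\geq\operatorname{lcm}(e_1,\ldots,e_{101})\geq\frac{\prod_ie_i}{\prod_{i<j}\gcd(e_i,e_j)}\geq\frac{n^{1.01}}{(\log n)^{15150}},
\]
which is false for large $n$. So at most $300$ factors with degree in $\calD$ fail to be isolated.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:general}}
Part (a) follows from Lemma~\ref{lem:divisor} with $\calP'=\calP$, since $\sum_{m\geq n^{1/10}}m^{-1.02}\ll n^{-1/500}$.

For part (b), let $N$ range over the integers in $[n-\log\log n,n]$, and put
\begin{align*}
 \calD_0&=\{\ell d:\ \ell\text{ prime},\ n^{1/10}<\ell\leq n^{1/9},\ 1\leq d\leq n^{1/12}\},\\
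 \calD_N&=\{d:\ n^{0.99}\leq d\leq n/4,\ \gcd(d,N)=1\}.
\end{align*}
We claim that the following hold with probability $1-O((\log\log n)^2/\log n)$.
\begin{enumerate}
\item[(P1)] $F_2$ has an isolated factor with degree in $\calD_0$ and, for each $N$, one with degree in $\calD_N$.
\item[(P2)] $F_2$ has at most $\log n$ multiple roots, counted with multiplicity.
\item[(P3)] $F_2$ has no divisor whose degree lies in $[n^{0.98}/2,n/2]$ and is within $\log n$ of a number $jN/s$, with integers $1\leq j<s\leq n^{0.02}$.
\end{enumerate}
The sum of the reciprocals of the elements of $\calD_0$ is $\gg\log n$ by Mertens' theorem. For $\calD_N$ it is $\gg(\varphi(N)/N)\log n\gg\log n/\log\log n$, by inclusion and exclusion. So (P1) follows from Lemma~\ref{lem:isolated}. Next, conditioning on all but the lowest $\deg E$ coefficients shows that $\PP(E\mid F_2)\leq(3/5)^{\deg E}$ for every $E$. If (P2) fails, then $D^2\mid F_2$ for some $D$ of degree at least $\frac13\log n$. This has probability at most $\sum_{d\geq(\log n)/3}2^d(3/5)^{2d}\ll n^{-1/10}$. Finally, (P3) involves $O(n^{0.04}\log^2n)$ degrees. On $\calT_2$ each occurs with probability $O(n^{-0.24})$, by Lemma~\ref{lem:divisor}. This proves the claim.

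Assume (P1)--(P3), and let $h$ be as in (b). Fix a prime above $2$ in the splitting field of $h$, and an element $\sigma$ of its decomposition group that induces Frobenius. Let $Z$ be the set of roots of $h$ that reduce to multiple roots of $h_2$. It is $\sigma$-invariant, and $\#Z\leq\log n$ by (P2). The cycles of $\sigma$ outside $Z$ correspond to the simple irreducible factors of $h_2$. The factors in (P1) are simple and divide $h_2$, because their degrees exceed $\log n$. Each therefore gives a cycle of $\sigma$ whose length has greatest common divisor at most $n^{1/100}$ with the length of every other cycle.

We first show that $G_h$ is primitive. Suppose that it preserves a system of $s$ blocks of size $k$, with $sk=N$ and $s,k>1$. Let $\mathcal C$ be the cycle of length $d\in\calD_N$ given by (P1). Suppose that $\mathcal C$ meets exactly $c$ blocks, and let $U$ be their union. Since $\sigma$ permutes these blocks cyclically, $c$ divides the length of every cycle in $U$. As $\gcd(d,N)=1$, we have $k\nmid d$, so $U\neq\mathcal C$. Hence $c\leq n^{1/100}$, which gives $k\geq d/c\geq n^{0.98}$ and $s\leq n^{0.02}$. Also $c\neq s$, since $c\mid d$ and $s\mid N$. Thus $U$ or its complement is a $\sigma$-invariant set of size $jN/s\in[n^{0.98},n/2]$, with $1\leq j<s$. Removing the points of $Z$ from it gives a divisor of $F_2$ that contradicts (P3).

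Now let $\mathcal C'$ be the cycle of length $\ell d\in\calD_0$ given by (P1). The prime $\ell$ divides the length of no other cycle. So some power of $\sigma$ is nontrivial and moves only points of $\mathcal C'$, and hence moves at most $n^{1/5}$ points. In a primitive group of degree $N$ that does not contain $A_N$, every nontrivial element moves at least $(\sqrt N-1)/2$ points, by theorems of Babai and Bochert \cite[Theorems~5.3A and~5.4A]{DM}. Therefore $A_N\leq G_h$. \qed

\section{Proof of the main theorems}

From now on $M=\lfloor n^{1/10}\rfloor$.

\subsection{Theorem~\ref{thm:small} implies Theorem~\ref{thm:main}}\label{sec:deduction}
For each $t\in\{0,\ldots,209\}$, the polynomial $F=f-t$ satisfies (i), and it satisfies (ii) by Lemma~\ref{lem:equi}. So, with probability $1-o(1)$, conclusions (a) and (b) hold for these $210$ polynomials. They then hold for $f-t$ for every $t\in\ZZ$. We may also assume that the event in Theorem~\ref{thm:small} does not occur, and that $X$ divides $f-f(0)$ to order at most $\log\log n$.

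Let $t\in\ZZ$. By (a), $f-t$ has no divisor with degree in $(M,n/2]$. Multiply its irreducible factors of degree at most $n/2$ together, one at a time and with multiplicity. Each step raises the degree by at most $M$, and $2M\leq n/2$, so the degree never exceeds $M$. Hence $f-t=gh$, with $\deg g\leq M$ and $h$ irreducible. By Theorem~\ref{thm:small}, $g$ is $1$, or is linear, or is a power of $X$. In the last case $t=f(0)$, so in all cases $\deg g\leq\log\log n$. By (b), $G_h$ contains the alternating group. Finally, $g=1$ if and only if $t\notin f(\ZZ)$. \qed

\subsection{Preliminaries for the proof of Theorem~\ref{thm:small}}
Let $f$ be as in Theorem~\ref{thm:small}. Since $t$ is arbitrary, we may replace $f$ by $f-f(0)$. We number the coefficients from the top:
\begin{equation}\label{eq:shape}
 f=X^n+c_1X^{n-1}+\cdots+c_{n-1}X,\qquad c_j\in[-L,L]\cap\ZZ .
\end{equation}
We fix the parameters
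\[
 \rho=\frac1{L+1},\quad r=\frac1{100L},\quad u_0=(nL)^{-10M},\quad \nu=3000M^3,\quad J=\nu(M+4).
\]
Note that $J<n/2$. For a monic $g\in\ZZ[X]$, let $R(g)$ be the largest modulus of a root of $g$, and let $\mathcal E_g$ be the event that $g\mid f-t$ for some $t\in\ZZ$.

We begin with a single polynomial $g$.

\begin{lemma}\label{lem:single}
Let $g\in\ZZ[X]$ be monic of degree at least $2$, with $R=R(g)>1$. Conditionally on any values of $c_1,\ldots,c_J$,
\[
 \PP(\mathcal E_g)\leq\begin{cases}\rho^{n/5}&\text{if }R\geq10nL,\\ R^{-n/(20\log n)}&\text{otherwise.}\end{cases}
\]
Moreover, the union of the events $\mathcal E_g$ with $2\leq\deg g\leq M$ and $R(g)=1$ has probability $O(M^2n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $(X-\alpha)(X-\beta)$ divide $g$, with $|\alpha|=R\geq1$, and put $h_k=\sum_{i=0}^{k-1}\alpha^i\beta^{k-1-i}$. On $\mathcal E_g$ the divided difference of $f$ at $\alpha,\beta$ vanishes, that is,
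\begin{equation}\label{eq:divdiff}
 h_n+\sum_{k=1}^{n-1}\zeta_kh_k=0 .
\end{equation}
We have $|h_k|\leq nR^{k-1}$, $h_1=1$ and $h_{k+1}-\beta h_k=\alpha^k$. So among any two consecutive indices $k$, at least one satisfies $|h_k|\geq R^{k-1}/2$.

Let $R>1$ and $s=\lceil\log(10nL)/\log R\rceil$. Choose such indices $1=k_1<k_2<\cdots$, as many as possible in $[1,n/2]$, with gaps $s$ or $s+1$. There are at least $n/(5s)$ of them, and
\[
 2L\sum_{l<i}|h_{k_l}|\leq\frac{2nL}{10nL-1}R^{k_i-1}<|h_{k_i}| .
\]
Given all the other coefficients, \eqref{eq:divdiff} therefore has at most one solution $(\zeta_{k_i})_i$. So its conditional probability is at most $\rho^{n/(5s)}$. If $R\geq10nL$, then $s=1$. Otherwise $s\leq2\log(10nL)/\log R\leq4\log n\log(1/\rho)/\log R$. This proves the first assertion.

If $R=1$, then all nonzero roots of $g$ are roots of unity, by Kronecker's theorem. So we may take either $\alpha=\bar\beta=e^{2\pi i/k}$ with $\varphi(k)\leq M$, or $\alpha=\pm1$ and $\beta\in\{0,\pm1\}$. This leaves $O(M^2)$ equations \eqref{eq:divdiff}, each with at least $n/3$ nonzero $h_k$. Each has probability $O(n^{-1/2})$, by the Kolmogorov--Rogozin inequality \cite{Rogozin} applied to a generic real projection.
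\end{proof}

Next we describe the roots of $f-t$ when $t=u^{-n}$ is large. Let $\mu_n$ be the group of $n$-th roots of unity.

\begin{lemma}\label{lem:roots}
For each $f$ of the form \eqref{eq:shape} there are holomorphic functions $y_\xi(u)$ on $|u|\leq r$, indexed by $\xi\in\mu_n$, with the following properties.
\begin{enumerate}
\item We have $|y_\xi(u)-\xi|\leq2L|u|/n$. For $u\neq0$, the numbers $y_\xi(u)/u$ are distinct and are the roots of $f-u^{-n}$.
\item The coefficient of $u^j$ in $y_\xi$, for $j<n$, is $\xi^{1-j}b_j$. Here $b_j$ is a polynomial in $c_1,\ldots,c_j$ and $1/n$, with rational coefficients, and this polynomial depends only on $j$.
\item If $\tilde f$ is also of the form \eqref{eq:shape}, and $\tilde c_i=c_i$ for all $i<j$, then
\begin{equation}\label{eq:compare}
 \tilde y_\xi(u)-y_\xi(u)=\frac{u^j}n\Big((c_j-\tilde c_j)\xi^{1-j}+O(L^2|u|)\Big).
\end{equation}
In particular $|\tilde y_\xi(u)-y_\xi(u)|\leq L|u|^j$.
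\end{enumerate}
\end{lemma}

\begin{proof}
Put $E(u,y)=u^nf(y/u)-1=y^n-1+\sum_jc_ju^jy^{n-j}$. The discs $|y-\xi|\leq1/(10n)$ are disjoint. On such a disc, $|y^k-\xi^k|\leq1.1\,n|y-\xi|$ for $0\leq k\leq n$. Hence, for $|u|\leq r$, we have $|E(u,\xi)|\leq1.13L|u|$ and
\begin{equation}\label{eq:derivative}
 \partial_yE(u,y)=n\xi^{-1}(1+\theta),\qquad|\theta|\leq1.1\,n|y-\xi|+1.13L|u|<1/8 .
\end{equation}
Comparing $E(u,y)$ with $n\xi^{-1}(y-\xi)$, Rouch\'e's theorem gives exactly one zero $y_\xi(u)$ in the disc. It is holomorphic in $u$, and (1) follows from \eqref{eq:derivative}. Part (2) follows by comparing coefficients in $y_\xi=\xi\big(1+\sum_jc_j(u/y_\xi)^j\big)^{-1/n}$.

For (3), we evaluate $E(u,\tilde y_\xi)$ in two ways. By (1) and \eqref{eq:derivative}, it equals $n\xi^{-1}(\tilde y_\xi-y_\xi)(1+O(L|u|))$. Since $\tilde E(u,\tilde y_\xi)=0$, it also equals
\[
 \sum_{i\geq j}(c_i-\tilde c_i)u^i\tilde y_\xi^{\,n-i}=u^j\big((c_j-\tilde c_j)\xi^{-j}+O(L^2|u|)\big).\qedhere
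\]
\end{proof}

For the next three lemmas we fix a set $S\subseteq\mu_n$ of size $m\in[2,M]$, and we fix the values of $c_1,\ldots,c_{14}$. All probabilities are conditional on these values. Put
\[
 Y_f(u)=(y_\xi(u))_{\xi\in S},\qquad g_{f,u}=\prod_{\xi\in S}\Big(X-\frac{y_\xi(u)}u\Big).
\]
For a polynomial $Q$, let $\|Q\|$ be the sum of the moduli of its coefficients.

The first lemma provides the algebraic relations.

\begin{lemma}\label{lem:relations}
There is a set $\calQ$ of at most $(nL)^{O(1)}$ homogeneous polynomials $Q\in\QQ[u,(y_\xi)_{\xi\in S}]$ of degree $6$ with $\|Q\|=1$, depending only on $n,L,S,c_1,\ldots,c_{14}$, with the following property. If $0<|u|\leq u_0$ and $g_{f,u}\in\ZZ[X]$, then $Q(u,Y_f(u))=0$ for some $Q\in\calQ$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the first two elementary symmetric polynomials in the variables $y_\xi$, $\xi\in S$. As $m\geq2$, the sixteen forms
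\begin{equation}\label{eq:monomials}
 u^{6-i-2k}e_1^ie_2^k,\qquad i,k\geq0,\quad i+2k\leq6,
\end{equation}
are linearly independent. Let $v(u)=\sum_jv_ju^j\in\CC^{16}$ be the vector of their values at $(u,Y_f(u))$. For $|u|\leq r$ we have $\|v(u)\|_2\leq4(2m)^6\leq n$. If $g_{f,u}\in\ZZ[X]$, then $e_1/u$ and $e_2/u^2$ take integer values, so
\[
 x:=u^{-6}v(u)\in\ZZ^{16}\setminus\{0\}.
\]

By Lemma~\ref{lem:roots}(2), the vectors $v_0,\ldots,v_{14}$ depend only on the fixed data. After multiplication by a positive integer of size $n^{O(1)}$, their entries are algebraic integers of $\QQ(\mu_n)$ all of whose conjugates have modulus at most $(nL)^{O(1)}$. Append the standard basis to this list, delete each vector that depends linearly on its predecessors, and orthogonalize for the standard Hermitian product, clearing denominators at each step. This takes a bounded number of ring operations and complex conjugations in $\QQ(\mu_n)$. We obtain an orthogonal basis $w_1,\ldots,w_{16}$, with $v_j$ in the span of $w_1,\ldots,w_{j+1}$ for $j\leq14$. The forms $\ell_k=\langle\,\cdot\,,w_k\rangle$ are defined over $\QQ(\mu_n)$, have height at most $(nL)^{O(1)}$, and satisfy $|\det(\ell_1,\ldots,\ell_{16})|=\prod_k\|w_k\|_2$.

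The function $\ell_k(v(u))$ vanishes to order at least $k-1$ at $0$. By the Schwarz lemma, $|\ell_k(v(u))|\leq n\|w_k\|_2(|u|/r)^{k-1}$. Since $\sum_{k=1}^{16}(k-1)=120$ and $6\cdot16=96$, we get for $0<|u|\leq u_0$ that
\[
 \frac{|\ell_1(x)\cdots\ell_{16}(x)|}{|\det(\ell_1,\ldots,\ell_{16})|}\leq n^{16}r^{-120}|u|^{24}<n^{-1/2}|u|^3\leq\|x\|_2^{-1/2}.
\]
Apply Theorem~\ref{thm:schmidt} with $N=16$, $\delta=1/2$ and $d\leq n$, and add the sixteen subspaces $\QQ^{16}\cap\ker\ell_k$. We find that either $\|x\|_2\leq(nL)^{O(1)}$, or $x$ lies in one of $n^{O(1)}$ rational hyperplanes that depend only on the forms $\ell_k$. Each hyperplane gives a nonzero linear combination $Q$ of the forms \eqref{eq:monomials}. If instead $\|x\|_2\leq(nL)^{O(1)}$, then $e_1/u$ takes an integer value $a$ with $|a|\leq(nL)^{O(1)}$, and we use $Q=u^5(e_1-au)$. Finally we scale each $Q$ to have norm $1$.
\end{proof}

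We have no control over the heights of the $Q\in\calQ$. This is why the next lemma is proved for arbitrary complex polynomials.

\begin{lemma}\label{lem:anti}
Let $0\leq d\leq6$ and $K_d=2\cdot3^dM^3$. If $P\in\CC[(y_\xi)_{\xi\in S}]$ is nonzero and has degree at most $d$, then
\[
 \PP\big(|P(Y_f(u_0))|\leq u_0^{K_d}\|P\|\big)\leq d\rho^{M^2}.
\]
\end{lemma}

\begin{proof}
Write $Y_f=Y_f(u_0)$ and assume that $\|P\|=1$. We use induction on $d$, the case $d=0$ being clear. All coordinates of $Y_f$ have modulus at most $2$. So if the nonconstant part of $P$ has norm at most $1/200$, then $|P(Y_f)|>1/2$ and we are done. Otherwise some partial derivative of $P$ has norm at least $1/(200m)\geq u_0$. Put $\kappa=K_{d-1}$. By the induction hypothesis applied to this derivative, it suffices to show that
\[
 \mathcal B=\big\{f:\ \|\nabla P(Y_f)\|_\infty>u_0^{\kappa+1},\ \ |P(Y_f)|\leq u_0^{3\kappa}\big\}
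\]
has probability at most $\rho^{M^2}$.

Condition on $c_1,\ldots,c_{\kappa+2}$. We may assume that some element of $\mathcal B$ has these coefficients. Let $\gamma=(\gamma_\xi)_{\xi\in S}$ be the value of $\nabla P(Y_f)$ for one such element, and put $\Gamma=\|\gamma\|_\infty>u_0^{\kappa+1}$. By Lemma~\ref{lem:roots}(3), all the points $Y_f$ now lie in a polydisc of radius $Lu_0^{\kappa+3}$. On this polydisc, each coordinate of $\nabla P$ equals $\gamma_\xi+O(Lu_0^2\Gamma)$.

Put $s_j=\sum_{\xi\in S}\gamma_\xi\xi^{1-j}$, and call $j$ \emph{good} if $|s_j|\geq n^{-m}\Gamma$. Any $m$ consecutive integers include a good one. Indeed, choose $\eta\in S$ with $|\gamma_\eta|=\Gamma$, and write $\prod_{\xi\in S\setminus\{\eta\}}(T-\xi^{-1})=\sum_{i=0}^{m-1}q_iT^i$. Then $\sum_i|q_i|\leq2^{m-1}$, while
\[
 \Big|\sum_{i=0}^{m-1}q_is_{j+i}\Big|=\Gamma\prod_{\xi\in S\setminus\{\eta\}}|\eta-\xi|\geq\Gamma(4/n)^{m-1}.
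\]

Suppose that $f$ and $\tilde f$ have the given $c_1,\ldots,c_{\kappa+2}$, and that their coefficients first differ at a good index $j$ with $\kappa+2<j\leq2\kappa-2$. Integrating $\nabla P$ along a segment and using \eqref{eq:compare}, we get
\[
 P(Y_{\tilde f})-P(Y_f)=\frac{u_0^j}n\Big((c_j-\tilde c_j)s_j+O(mL^2u_0\Gamma)\Big).
\]
Since $mL^2u_0=o(n^{-M})$, the modulus of this is at least
\[
 \tfrac12n^{-m-1}u_0^j\,\Gamma>2u_0^{j+\kappa+2}\geq2u_0^{3\kappa}.
\]
So $f$ and $\tilde f$ do not both lie in $\mathcal B$. In other words, on $\mathcal B$ the coefficient $c_j$ at each such index is determined by $c_1,\ldots,c_{j-1}$. There are at least $\lfloor(\kappa-4)/m\rfloor\geq M^2$ such indices. Hence the conditional probability of $\mathcal B$ is at most $\rho^{M^2}$.
\end{proof}

We can now bound the probability that a given relation leads to a divisor.

\begin{lemma}\label{lem:candidates}
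Let $Q\in\calQ$. The probability that there is $u$ with
\begin{equation}\label{eq:candidate}
 0<|u|\leq u_0,\qquad g_{f,u}\in\ZZ[X],\qquad Q(u,Y_f(u))=0,
\end{equation}
and $u^{-n}\in\ZZ$, is at most $6\rho^{M^2}+\nu\rho^{n/5}$.
\end{lemma}

\begin{proof}
Given $c_1,\ldots,c_J$, call $g$ a \emph{candidate} if $g=g_{f,u}$ for some $f$ of the form \eqref{eq:shape} with these coefficients, and some $u$ satisfying \eqref{eq:candidate}. Choose one such parameter $u$ for each candidate. The set of candidates depends only on $c_1,\ldots,c_J$, and each candidate has $R(g)\geq1/(2u_0)\geq10nL$. By Lemma~\ref{lem:single}, it therefore suffices to show that the probability of having $\nu$ or more candidates is at most $6\rho^{M^2}$.

Let $f^\circ=X^n+c_1X^{n-1}+\cdots+c_JX^{n-J}$, with root functions $y^\circ_\xi$, and put $\Phi(w)=Q(w,Y_{f^\circ}(w))$. Then $|\Phi(w)|\leq64$ for $|w|\leq r$. By Lemma~\ref{lem:roots}(3), every $f$ with the given $c_1,\ldots,c_J$ satisfies
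\begin{equation}\label{eq:truncate}
 |Q(w,Y_f(w))-\Phi(w)|\leq192L|w|^{J+1}\leq|w|^J\qquad(|w|\leq u_0).
\end{equation}
In particular $|\Phi(u)|\leq|u|^J$ at the parameter of each candidate.

We claim that the parameters $u,u'$ of distinct candidates $g,g'$ satisfy
\begin{equation}\label{eq:separated}
 |u-u'|\geq\max(|u|,|u'|)^{m+3}.
\end{equation}
Suppose not, and let $|u'|\leq|u|$. On the segment from $u$ to $u'$, the functions $y^\circ_\xi(w)/w$ have derivative $O(|u|^{-2})$, by Cauchy's estimate. Their values at $u$ and at $u'$ are within $L|u|^J$ of the roots of $g$ and of $g'$, respectively. So corresponding roots of $g$ and $g'$ differ by $O(|u|^{m+1})$. All these roots have modulus at most $4/|u|$. Hence corresponding coefficients differ by $O(m8^m|u|^2)$, which is less than $1$. As the coefficients are integers, $g=g'$. This proves \eqref{eq:separated}.

Now suppose that there are $\nu$ candidates, with parameters $u_1,\ldots,u_\nu$, and let $W(w)=\prod_{k=1}^\nu(w-u_k)$. Hermite's interpolation formula gives
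\[
 \Phi(u_0)=\sum_{k=1}^\nu\Phi(u_k)\prod_{\substack{1\leq l\leq\nu\\ l\neq k}}\frac{u_0-u_l}{u_k-u_l}+\frac1{2\pi i}\int_{|w|=r}\frac{W(u_0)\Phi(w)}{W(w)(w-u_0)}\,dw .
\]
By \eqref{eq:separated}, the $k$-th summand has modulus at most $|u_k|^{J-\nu(m+3)}\leq u_0^\nu$. The integral term has modulus at most $128(4u_0/r)^\nu\leq128u_0^{3\nu/4}$. With \eqref{eq:truncate}, this shows that every $f$ with the given $c_1,\ldots,c_J$ satisfies
\[
 |Q(u_0,Y_f(u_0))|\leq u_0^{2\nu/3}.
\]
Put $P=Q(u_0,\cdot)$, which does not depend on $c_{15},\ldots,c_{n-1}$. Since $Q$ is homogeneous of degree $6$ and has norm $1$, we have $\|P\|\geq u_0^6$. Also $2\nu/3-6\geq1458M^3=K_6$. So the existence of $\nu$ candidates forces $|P(Y_f(u_0))|\leq u_0^{K_6}\|P\|$. By Lemma~\ref{lem:anti}, this has probability at most $6\rho^{M^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
We must bound the probability of the union of the events $\mathcal E_g$, where $2\leq\deg g\leq M$ and $g$ is not a power of $X$. Such $g$ have $R(g)\geq1$. We split according to the size of $R(g)$. Our bounds will be uniform in $L$ because $1/\rho\geq\max(2,L)$.

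By Lemma~\ref{lem:single}, the polynomials with $R(g)=1$ contribute $O(M^2n^{-1/2})=O(n^{-3/10})$.

Next consider $1<R(g)\leq2/u_0$. For $R\geq1$, there are at most $(4R)^{M^2}$ monic $g\in\ZZ[X]$ with $\deg g\leq M$ and $R(g)\leq R$. By the theorem of Blanksby and Montgomery \cite{BM}, $R(g)>1$ implies that $R(g)\geq1+1/(30M^2\log 6M)$. We apply Lemma~\ref{lem:single}, splitting the range $2<R(g)<10nL$ dyadically. For some absolute $c>0$, these polynomials contribute at most
\[
 8^{M^2}\exp\Big(-\frac{cn}{M^2\log^2n}\Big)+\sum_{i\geq1}2^{(i+3)M^2-in/(20\log n)}+(nL)^{11M^3}\rho^{n/5}\ll\frac1n .
\]

Finally, suppose that $g\mid f-t$ and that $g$ has a root $\alpha$ with $|\alpha|>2/u_0$. Then $|t|=|f(\alpha)|\geq|\alpha|^n/2$, so $t=u^{-n}$ for some $u$ with $0<|u|\leq u_0$. By Lemma~\ref{lem:roots}(1), $g=g_{f,u}$ for some $S\subseteq\mu_n$ with $2\leq\#S\leq M$. There are at most $n^M$ such sets. Condition on $c_1,\ldots,c_{14}$. By Lemma~\ref{lem:relations}, \eqref{eq:candidate} holds for one of $(nL)^{O(1)}$ polynomials $Q$ that are determined by $S$ and by these coefficients. By Lemma~\ref{lem:candidates}, this case has probability at most
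\[
 n^M(nL)^{O(1)}\big(6\rho^{M^2}+\nu\rho^{n/5}\big)\ll\frac1n .
\]
Adding the three contributions proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BSG}
L.~Bary-Soroker and N.~Goldgraber.
\newblock Full Galois groups of polynomials with slowly growing coefficients.
\newblock {\em Bull. Lond. Math. Soc.}, 57:941--955, 2025. arXiv:2404.13559.

\bibitem{BKK}
L.~Bary-Soroker, D.~Koukoulopoulos, and G.~Kozma.
\newblock Irreducibility of random polynomials: general measures.
\newblock {\em Invent. Math.}, 233(3):1041--1120, 2023.

\bibitem{BSK}
L.~Bary-Soroker and G.~Kozma.
\newblock Irreducible polynomials of bounded height.
\newblock {\em Duke Math. J.}, 169(4):579--598, 2020.

\bibitem{BenPorath}
O.~Ben-Porath.
\newblock Enumerative Galois theory via uniform Bombieri--Lang.
\newblock arXiv:2612.46628, 2026.

\bibitem{Bhargava}
M.~Bhargava.
\newblock Galois groups of random integer polynomials and van der Waerden's conjecture.
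\newblock {\em Ann. of Math. (2)}, 201(2):339--377, 2025.

\bibitem{BBK}
G.~Blachar, E.~Breuillard, and G.~Kozma.
\newblock Galois groups of random polynomials of large degree.
\newblock arXiv:2609.40123, 2026.

\bibitem{BM}
P.~E. Blanksby and H.~L. Montgomery.
\newblock Algebraic integers near the unit circle.
\newblock {\em Acta Arith.}, 18:355--369, 1971.

\bibitem{BV}
E.~Breuillard and P.~P. Varj\'u.
\newblock Irreducibility of random polynomials of large degree.
\newblock {\em Acta Math.}, 223(2):195--249, 2019.

\bibitem{CZ}
P.~Corvaja and U.~Zannier.
\newblock A subspace theorem approach to integral points on curves.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 334(4):267--271, 2002.

\bibitem{DebesFried}
P.~D\`ebes and M.~D. Fried.
\newblock Integral specialization of families of rational functions.
\newblock {\em Pacific J. Math.}, 190(1):45--85, 1999.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer.
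\newblock {\em Permutation groups}.
\newblock Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{Evertse}
J.-H. Evertse.
\newblock An improvement of the quantitative Subspace theorem.
\newblock {\em Compositio Math.}, 101(3):225--311, 1996.

\bibitem{Fried}
M.~Fried.
\newblock On Hilbert's irreducibility theorem.
\newblock {\em J. Number Theory}, 6:211--231, 1974.

\bibitem{Gallagher}
P.~X. Gallagher.
\newblock The large sieve and probabilistic Galois theory.
\newblock In {\em Analytic number theory}, Proc. Sympos. Pure Math. XXIV, pages 91--101. Amer. Math. Soc., 1973.

\bibitem{Kogler}
C.~Kogler.
\newblock The Odlyzko--Poonen conjecture on irreducibility of random polynomials.
\newblock arXiv:2609.26771, 2026.

\bibitem{KN}
J.~K\"onig and D.~Neftin.
\newblock Reducible fibers of polynomial maps.
\newblock {\em Int. Math. Res. Not. IMRN}, 2024.

\bibitem{Konyagin}
S.~V. Konyagin.
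\newblock On the number of irreducible polynomials with $0,1$ coefficients.
\newblock {\em Acta Arith.}, 88(4):333--350, 1999.

\bibitem{LP}
T.~\L uczak and L.~Pyber.
\newblock On random generation of the symmetric group.
\newblock {\em Combin. Probab. Comput.}, 2(4):505--512, 1993.

\bibitem{PPR}
R.~Pemantle, Y.~Peres, and I.~Rivin.
\newblock Four random permutations conjugated by an adversary generate $S_n$ with high probability.
\newblock {\em Random Structures Algorithms}, 49(3):409--428, 2016.

\bibitem{Rogozin}
B.~A. Rogozin.
\newblock An estimate for concentration functions.
\newblock {\em Theory Probab. Appl.}, 6:94--97, 1961.

\bibitem{Schmidt}
W.~M. Schmidt.
\newblock The subspace theorem in diophantine approximations.
\newblock {\em Compositio Math.}, 69(2):121--173, 1989.

\bibitem{vdW}
B.~L. van~der Waerden.
\newblock Die Seltenheit der reduziblen Gleichungen und der Gleichungen mit Affekt.
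\newblock {\em Monatsh. Math. Phys.}, 43(1):133--147, 1936.

\end{thebibliography}

\end{document}
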